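# The volumetric zone conjecture on S² and S³

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kunisky's volumetric strengthening of Fejes Tóth's zone conjecture on the spheres S² and S³. For every n and every width, n zones of equal width cover the most when their central great spheres form a regular fan. It follows that the cosine matrix stochastically minimizes the smallest absolute coordinate of a Gaussian or elliptical vector among all correlation matrices of rank at most four. The same method proves the Euclidean case of the Bezdek–Lángi perimeter conjecture for non-separable families, and gives a new bound for Gaussian minima in every rank.

## 1. The problem and the results

For a unit vector $v\in\mathbb R^d$ and $\alpha\in[0,\pi/2]$, let
$$Z(v,\alpha)=\{x\in S^{d-1}:|\langle v,x\rangle|\le\sin\alpha\}$$
be the zone of width $2\alpha$ with normal $v$. Let $\sigma$ be the uniform probability measure on the sphere. Throughout, $n\ge2$. The *regular fan* is
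$$v_j^*=(\cos(\pi j/n),\sin(\pi j/n),0,\dots,0),\qquad 1\le j\le n,$$
with Gram matrix $\Sigma^{\cos}=(\cos(\pi(i-j)/n))_{i,j}$. For an $n\times n$ correlation matrix $\Sigma$, write $M(\Sigma)=\min_i|g_i|$, where $g\sim N(0,\Sigma)$.

Kunisky [9, Conjectures 4.1 and 3.1] proposed the following two statements and showed that the first implies the second.

**Conjecture A (volumetric zone conjecture).** For all unit vectors $v_1,\dots,v_n\in\mathbb R^d$, $d\ge 2$, and all $\alpha\in[0,\pi/2]$,
$$\sigma\Big(\bigcup_i Z(v_i,\alpha)\Big)\le\sigma\Big(\bigcup_i Z(v_i^*,\alpha)\Big).\tag{1}$$

**Conjecture B.** For every correlation matrix $\Sigma$ and every $t\ge0$,
$$P(M(\Sigma)>t)\ge P(M(\Sigma^{\cos})>t).$$

### Previously known results

Fejes Tóth [4] conjectured in 1973 that $n$ equal zones covering $S^2$ have width at least $\pi/n$. Jiang and Polyanskii [8] proved this in all dimensions, also for unequal widths, and determined the equality cases. Other proofs are due to Ortega-Moreno [11] and Zhao [12]. These results show that the left side of (1) is less than 1 when $\alpha<\pi/(2n)$. They do not determine its maximum.

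Litvak [10] conjectured that the regular simplex minimizes $E\,M(\Sigma)^p$ for $p>0$. Kunisky [9] disproved this for $n=4$, $p=2$ using $\Sigma^{\cos}$, but left the true minimizer open even in that case.

Let $\zeta$ denote a standard normal variable. The union bound, which underlies the estimates in [5], gives $P(M(\Sigma)>t)\ge1-nP(|\zeta|\le t)$. Bakaev and Polyanskii [1] recently proved that, among planks of given total width, one centered plank covers the most of a Euclidean ball. Gaussian measure is a mixture of uniform measures on centered balls, so their theorem gives
$$P(M(\Sigma)>t)\ge P(|\zeta|>nt).\tag{2}$$
Neither bound is sharp. Conjectures A and B are elementary in rank two. I know of no earlier proof of either in rank three or four.

### New results

**Theorem 1.** *Inequality (1) holds for all $n$, $d$ and $\alpha$ whenever $v_1,\dots,v_n$ span a space of dimension at most four. In particular, Conjecture A is true on $S^2$ and on $S^3$.*

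*For such vectors, if $d\ge3$ and $0<\alpha\le\pi/(2n)$, equality holds only for the regular fan, up to an orthogonal map, signs and order.*

Thus $n$ great circles on $S^2$ minimize the mean distance from a point to the nearest circle when they are evenly spaced through two poles. The same holds for every increasing function of that distance.

**Corollary 2.** *Let $X=RAU$ be an elliptical vector: $U$ is uniform on $S^{n-1}$, $R\ge0$ is independent of $U$, and $\Sigma=AA^\top$ is a correlation matrix. Fix the law of $R$. Among all $\Sigma$ of rank at most four, $\min_i|X_i|$ is stochastically smallest for $\Sigma=\Sigma^{\cos}$.*

*In particular, Conjecture B holds in rank at most four, and so holds without restriction for $n\le4$. In this class, for every $p>0$, the matrix $\Sigma^{\cos}$ is the only minimizer of $E\,M(\Sigma)^p$, up to sign changes and permutations of coordinates.*

Theorem 1 comes from a monotonicity formula for the overlap of zones. Put
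$$N_t(x)=\#\{i:|\langle v_i,x\rangle|\le t\}.$$

**Theorem 3.** *For any $v_1,\dots,v_n\in S^3$, let $\Omega(t)=\int_{S^3}(N_t-1)_+\,d\sigma$. Then $\Omega(t)/t^2$ is nonincreasing on $(0,1)$.*

The method has two further consequences. A family of convex bodies is *non-separable* if no hyperplane disjoint from its union has members on both sides. Bezdek and Lángi [2, §2.2] conjectured that, in any normed plane, a straight chain maximizes the perimeter of the convex hull of $n$ non-separable unit discs. They proved this for three Euclidean discs, and for families that can be ordered so that each disc meets the convex hull of its predecessors.

**Theorem 4.** *The convex hull of $n$ non-separable Euclidean unit discs has perimeter at most $2\pi+4(n-1)$. The convex hull of $n$ non-separable unit balls in $\mathbb R^3$ has mean width at most $n+1$. Both bounds are sharp.*

**Theorem 5.** *For every $n\times n$ correlation matrix $\Sigma$, of any rank, and $0\le t\le\sqrt{2\pi}/n$,*
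$$P(M(\Sigma)>t)\ge\Big(1-\frac{nt}{\sqrt{2\pi}}\Big)^2-t^2 .$$

For example, at $t=1/n$ and as $n\to\infty$, this raises the bound $0.317$ from (2) to $0.361$. Conjecture B predicts $0.398$.

**What is not proved.** Conjectures A and B remain open in rank five and higher. Theorem 4 does not cover non-Euclidean norms.

### Method

The argument resembles Hashorva's treatment of minima of elliptical arrays [6, Theorem 3.2]. He adjoins one coordinate and conditions on it. In the limit where the correlations tend to 1, the event that some coordinate is small becomes a union of intervals on a line, whose centers form an elliptical vector. He passes between dimensions by multiplying by independent beta variables, following Cambanis, Huang and Simons [3].

We use a similar reduction without taking a limit, by choosing the direction of the line at random. For zones on $S^3$, the centers of the intervals are then linear functions of a uniform point of $S^2$, where Archimedes' theorem applies. The new ingredient is Lemma 6, a first-exit argument that controls the number of components of the union of intervals. Correcting a union bound with a spanning tree goes back to Hunter [7]. Here the forest is random and depends on the point.

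## 2. A forest inequality

For a set $S$ of edges on the vertex set $\{1,\dots,n\}$, let $\operatorname{rk}S$ be $n$ minus the number of connected components. Equivalently, it is the largest size of a forest contained in $S$.

**Lemma 6.** *Assign a vector $w_e\in\mathbb R^3$ to each edge $e$ of the complete graph on $\{1,\dots,n\}$. Let $Y$ be uniform on $S^2$, and put*
$$G_\tau(y)=\{e:|\langle w_e,y\rangle|\le\tau\},\qquad \mu(\tau)=E\operatorname{rk}G_\tau(Y).$$
*Then $\mu(\tau)/\tau$ is nonincreasing on $(0,\infty)$. The same holds if $w_e\in\mathbb R^k$, $k\ge3$, and $Y$ is standard Gaussian in $\mathbb R^k$.*

**Proof.** Write $f_e(y)=|\langle w_e,y\rangle|$. For fixed $\tau>0$ we have $P(f_e(Y)=\tau)=0$, so $\mu(\tau)$ is continuous in the vectors $w_e$. We may therefore assume that they are nonzero and pairwise non-parallel. The numbers $f_e(Y)$ are then almost surely distinct.

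Let $\Gamma_e$ be the set of $y\in S^2$ for which the endpoints of $e$ are *not* joined by a path of edges $e'\ne e$ with $f_{e'}(y)\le f_e(y)$. Insert the edges in increasing order of $f_e(Y)$. The rank increases at $e$ exactly when $Y\in\Gamma_e$. Hence, almost surely,
$$\operatorname{rk}G_\tau(Y)=\sum_e\mathbf 1\{f_e(Y)\le\tau,\ Y\in\Gamma_e\}.$$

For $0<s<|w_e|$, the level set $\{f_e=s\}$ is a pair of antipodal circles. Let $\pi_e(s)$ be the proportion of it that lies in $\Gamma_e$. By Archimedes' theorem, $f_e(Y)$ is uniform on $[0,|w_e|]$. So $\mu$ is Lipschitz, and for almost every $\tau$,
$$\mu'(\tau)=\sum_{e:\,|w_e|>\tau}\frac{\pi_e(\tau)}{|w_e|}.\tag{3}$$

Fix such a $\tau$. Take independent uniform points $Y_0=Y,Y_1,Y_2,\dots$ of $S^2$, and join consecutive ones by shortest arcs, each traversed at constant speed in unit time. This gives a continuous path $\gamma:[0,\infty)\to S^2$ whose law is invariant under $O(3)$.

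Suppose $|w_e|>\tau$. The event $A_e=\{f_e(Y)<\tau\}$ has probability $\tau/|w_e|$. On this event define
$$T_e=\min\{s\ge0:f_e(\gamma(s))=\tau\}.$$
This time is almost surely finite, because $f_e(Y_j)>\tau$ for some $j$.

The group $\{O\in O(3):Ow_e=\pm w_e\}$ preserves $f_e$, and hence preserves $A_e$ and $T_e$. It acts transitively on $\{f_e=\tau\}$. Therefore, given $A_e$, the point $\gamma(T_e)$ is uniform on this level set.

Call $e$ *selected* if $|w_e|>\tau$, the event $A_e$ occurs, and $\gamma(T_e)\in\Gamma_e$. An edge with $|w_e|>\tau$ is selected with probability $\tau\pi_e(\tau)/|w_e|$. By (3), the expected number of selected edges is $\tau\mu'(\tau)$.

The selected edges form a forest. Indeed, suppose they contain a cycle, and let $e$ be an edge of the cycle with least $T_e$. Every other edge $e'$ of the cycle has $T_{e'}\ge T_e$, so
$$f_{e'}(\gamma(T_e))\le\tau=f_e(\gamma(T_e)).$$
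These edges join the endpoints of $e$, contradicting $\gamma(T_e)\in\Gamma_e$.

All selected edges belong to $G_\tau(Y)$, so there are at most $\operatorname{rk}G_\tau(Y)$ of them. Taking expectations gives $\tau\mu'(\tau)\le\mu(\tau)$ almost everywhere. Thus $\mu(\tau)/\tau$ is nonincreasing.

A standard Gaussian vector in $\mathbb R^k$ has the law of $RJY_0$, where $R$ is its length, $J:\mathbb R^3\to\mathbb R^k$ is a uniformly random linear isometry, and $R,J,Y_0$ are independent. Condition on $R$ and $J$, and apply the spherical case to the vectors $RJ^\top w_e$. ∎

## 3. Proof of Theorem 3

For fixed $t$, the quantity $\Omega(t)$ is continuous in the $v_i$. So we may assume that they are pairwise non-parallel.

### Step 1: conditioning on one coordinate

Define the symmetric cones
$$K_i=\{x:|\langle v_j,x\rangle|<|\langle v_i,x\rangle|\text{ for some }j\}.$$
For almost every $x$ the numbers $|\langle v_i,x\rangle|$ are distinct, and then
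$$(N_t(x)-1)_+=\sum_i\mathbf 1\{|\langle v_i,x\rangle|\le t,\ x\in K_i\}.\tag{4}$$
Let $U_i$ be uniform on the unit sphere of $v_i^\perp$, and set
$$h(a)=\sum_iP\big(av_i+\sqrt{1-a^2}\,U_i\in K_i\big),\qquad 0<a<1.$$
The absolute value of one coordinate of a uniform point of $S^3$ has density $\frac4\pi\sqrt{1-a^2}$. Therefore
$$\Omega(t)=\frac4\pi\int_0^t h(a)\sqrt{1-a^2}\,da.\tag{5}$$

### Step 2: intervals on a random line

Let $(Y,Q)$ be a uniformly random orthonormal pair in $\mathbb R^4$. Put $q_i=\langle v_i,Q\rangle$, which is almost surely nonzero. For $0<\tau<1$, the set
$$I_i=\{s\in\mathbb R:|\langle v_i,Y+sQ\rangle|\le\tau\}$$
is an interval with center $-\langle v_i,Y\rangle/q_i$ and radius $\tau/|q_i|$. Let $C_\tau$ be the number of components of $\bigcup_iI_i$, and define
$$\mu(\tau)=n-E\,C_\tau.$$

The intervals $I_i$ and $I_j$ meet exactly when $|\langle w_{ij},Y\rangle|\le\tau$, where
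$$w_{ij}=\frac{q_jv_i-q_iv_j}{|q_i|+|q_j|}\in Q^\perp.\tag{6}$$
Thus $n-C_\tau=\operatorname{rk}G_\tau(Y)$. Given $Q$, the point $Y$ is uniform on the unit sphere of the three-dimensional space $Q^\perp$. Applying Lemma 6 conditionally on $Q$ and averaging, we find that
$$\mu(\tau)/\tau\ \text{ is nonincreasing on }(0,1).\tag{7}$$

### Step 3: a Crofton-type formula

We claim that
$$\mu(\tau)=\frac2\pi\int_0^\tau h(a)\,\frac{1+\tau^2-2a^2}{\sqrt{\tau^2-a^2}}\,da.\tag{8}$$

Let $X_i^\pm$ be the point of the line $Y+\mathbb RQ$ with $\langle v_i,X_i^\pm\rangle=\pm\tau$. The vectors $X_i^+$ and $-X_i^-$ have the same law. This law is invariant under the orthogonal maps fixing $v_i$, and $|X_i^+|\ge1>\tau$. Hence
$$\frac{X_i^+}{|X_i^+|}=Av_i+\sqrt{1-A^2}\,U_i,\qquad A=\frac{\tau}{|X_i^+|}<1,$$
with $U_i$ uniform and independent of $A$. The law of $A$ does not depend on $i$.

In particular, $|\langle v_j,X_i^\pm\rangle|\ne\tau$ almost surely for $j\neq i$, so the $2n$ endpoints of the intervals are distinct. Exactly $2C_\tau$ of them lie in no other interval. The endpoint corresponding to $X_i^\pm$ lies in another interval exactly when $X_i^\pm\in K_i$. Consequently
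$$\mu(\tau)=\sum_iP(X_i^+\in K_i)=E\,h(A).$$

It remains to find the law of $A$. The pair $(b,c)=(\langle v_i,Y\rangle,\langle v_i,Q\rangle)$ is distributed as two coordinates of a uniform point of $S^3$, so it is uniform on the unit disc. Write
$$(b,c)=(\tau,0)+r(\cos\psi,\sin\psi),\qquad r\in\mathbb R,\ 0<\psi<\pi.\tag{9}$$
Then $X_i^+=Y-(\cot\psi)Q$, and so $A=\tau\sin\psi$.

The disc corresponds to $r_-\le r\le r_+$, where $r_-<0<r_+$ are the roots of $r^2+2r\tau\cos\psi+\tau^2-1$. Thus $\psi$ has density
$$\frac1\pi\int_{r_-}^{r_+}|r|\,dr=\frac{r_+^2+r_-^2}{2\pi}=\frac{1+\tau^2-2\tau^2\sin^2\psi}{\pi}.$$
The two-to-one substitution $a=\tau\sin\psi$ gives (8).

### Step 4: a beta average

For $0\le y<T<1$ and $p,q>0$, the substitution $z=\frac{(x-y)(1-T)}{(T-y)(1-x)}$ gives
$$\int_y^T\frac{(x-y)^{p-1}(T-x)^{q-1}}{(1-x)^{p+q}}\,dx=B(p,q)\,\frac{(T-y)^{p+q-1}}{(1-y)^q(1-T)^p}.\tag{10}$$

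Let $\beta$ have the Beta$(3/2,1/2)$ distribution. Put $T=t^2$, and define $\tau_t\in(0,t)$ by
$$\frac{\tau_t^2}{1-\tau_t^2}=\beta\,\frac{T}{1-T}.$$
For fixed $\beta$, the variable $\tau_t$ increases with $t$. The substitution above, with $y=0$, shows that $\tau_t^2$ has density
$$\frac{2(1-T)^{3/2}}{\pi T}\,\frac{\sqrt x}{\sqrt{T-x}\,(1-x)^2},\qquad 0<x<T.$$
By (8) and Tonelli's theorem,
$$E\,\frac{\mu(\tau_t)}{\tau_t}=\frac{4(1-T)^{3/2}}{\pi^2T}\int_0^th(a)\,L(a^2)\,da,$$
where
$$L(y)=\int_y^T\frac{1+x-2y}{\sqrt{(x-y)(T-x)}\,(1-x)^2}\,dx.$$
Write $1+x-2y=(1-x)+2(x-y)$. Applying (10) with $(p,q)=(\frac12,\frac12)$ and $(\frac32,\frac12)$ gives
$$L(y)=\frac{\pi}{\sqrt{(1-y)(1-T)}}+\frac{\pi(T-y)}{\sqrt{1-y}\,(1-T)^{3/2}}=\frac{\pi\sqrt{1-y}}{(1-T)^{3/2}}.$$
Comparing with (5), we obtain the identity
$$\frac{\Omega(t)}{t^2}=E\,\frac{\mu(\tau_t)}{\tau_t}.$$
By (7), the right side is nonincreasing in $t$. ∎

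## 4. Proof of Theorem 1 and Corollary 2

Let $\xi$ be uniform on $S^{d-1}$, and put
$$m=\min_i|\langle v_i,\xi\rangle|,\qquad m^*=\min_i|\langle v_i^*,\xi\rangle|,\qquad \varrho=\sqrt{\xi_1^2+\xi_2^2}.$$
Inequality (1) says that $P(m>t)\ge P(m^*>t)$ for $t=\sin\alpha$.

**The fan.** On the unit circle, the fan leaves uncovered the proportion
$$f_*(t)=\Big(1-\frac{2n}{\pi}\arcsin(\min\{t,1\})\Big)_+ .$$
Conditioning on $\varrho$ gives
$$P(m^*>t)=E\,f_*(t/\varrho).\tag{11}$$
We shall represent $P(m>t)$ in the same way, with a function $f\ge f_*$.

**The function $f$.** Embed the span of the $v_i$ isometrically in $\mathbb R^4$. Let $m_4$ be the corresponding minimum at a uniform point of $S^3$, and put $F(t)=P(m_4>t)$. The function $F$ is nonincreasing and vanishes for $t\ge1$. It is Lipschitz, since each of the $n$ absolute inner products has a bounded density. Define
$$f(t)=F(t)-\tfrac t2F'(t),$$
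and set $f=f_*$ on the null set where $F'$ does not exist. Then $f$ is bounded, nonnegative, and zero for $t>1$.

Since $\mathbf 1\{N_t=0\}=1-N_t+(N_t-1)_+$, we have for $0<t<1$
$$F(t)=1-\frac{2n}\pi\Big(\arcsin t+t\sqrt{1-t^2}\Big)+\Omega(t).$$
Wherever the derivative exists, it follows that
$$f(t)=1-\frac{2n}\pi\arcsin t+\Big(\Omega(t)-\tfrac t2\Omega'(t)\Big).$$
The last bracket is nonnegative by Theorem 3. Together with $f\ge0$, this gives
$$f\ge f_*.\tag{12}$$

**Change of dimension.** Let $\chi_k$ be the length of a standard Gaussian vector in $\mathbb R^k$. With independent factors, $\chi_d\,m$ and $\chi_4\,m_4$ both have the law of $M(\Sigma)$, where $\Sigma$ is the Gram matrix of the $v_i$. Also, $\chi_d\,\varrho$ has the law of $\chi_2$. Since $E\chi_4^p/E\chi_2^p=1+p/2$, we get
$$E\,m^p=(1+p/2)\,E\,m_4^p\;E\varrho^p,\qquad p=1,2,\dots$$
On the other hand, the definition of $f$ gives
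$$\int_0^\infty pt^{p-1}f(t)\,dt=(1+p/2)\,E\,m_4^p.$$
Hence, for every integer $p\ge1$,
$$\int_0^1pt^{p-1}P(m>t)\,dt=\int_0^1pt^{p-1}E\,f(t/\varrho)\,dt.$$
A bounded function on $[0,1]$ is determined almost everywhere by its moments. So
$$P(m>t)=E\,f(t/\varrho)\tag{13}$$
for almost every $t>0$. By (11) and (12), $P(m>t)\ge P(m^*>t)$ almost everywhere. Both sides are right-continuous, so the inequality holds for every $t\ge0$. This proves (1).

**Equality.** Let $d\ge3$. Then $\varrho$ has a density that is positive on $(0,1)$. In the variable $\log t$, the right side of (13) is a convolution of a bounded function with an integrable one, so it is continuous. By right-continuity of the left side, (13) holds for every $t>0$.

Put $t_*=\sin(\pi/(2n))$, and suppose that equality holds in (1) for some $t=\sin\alpha\in(0,t_*]$. By (11)–(13), $f=f_*$ almost everywhere on $(t,\infty)$. Thus $f=0$ almost everywhere on $(t_*,\infty)$, and (13) gives $P(m>t_*)=0$. The complement of $\bigcup_iZ(v_i,\pi/(2n))$ is open and null, hence empty.

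We now use the equality case of [8, Theorem 1]: if $n$ zones of width $\pi/n$ cover the sphere, then their normal lines are coplanar and consecutive ones make the angle $\pi/n$. So the $v_i$ form a regular fan. This is the only use of the zone theorem in the paper. ∎

**Proof of Corollary 2.** The rows of $A$ are unit vectors, and their span has dimension $\operatorname{rank}\Sigma\le4$. Conditioning on $R$ and applying Theorem 1 gives the stochastic comparison.

For uniqueness, realize $\Sigma$ as a Gram matrix in $\mathbb R^4$, so that $E\,M(\Sigma)^p=E\chi_4^p\,E\,m^p$. Unless the vectors form a regular fan, Theorem 1 gives $P(m>t)>P(m^*>t)$ for all $t\in(0,t_*]$. Integrating against $pt^{p-1}\,dt$ gives a strict inequality of moments. ∎

## 5. Proof of Theorem 4

Let $u_1,\dots,u_n\in\mathbb R^3$ be the centers of the balls. Non-separability means that, for every $y\in S^2$, all $n-1$ spacings between the ordered numbers $\langle u_i,y\rangle$ are at most 2.

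Apply Lemma 6 with $w_{ij}=(u_i-u_j)/2$. The number of spacings greater than $2\tau$ is $n-1-\operatorname{rk}G_\tau(y)$. Thus $\mu(1)=n-1$, and the lemma gives $\mu(\tau)\ge(n-1)\tau$ for $0<\tau\le1$.

The width of $K=\operatorname{conv}\{u_i\}$ in direction $y$ is the sum of the spacings. So the mean width of $K$ is
$$2\int_0^1\big(n-1-\mu(\tau)\big)\,d\tau\le n-1.\tag{14}$$
Adding the unit ball adds 2 to the mean width, which gives the bound $n+1$.

For non-separable discs, place their plane in $\mathbb R^3$ as a coordinate plane. The spacings in direction $y$ are planar spacings multiplied by $\varrho=\sqrt{y_1^2+y_2^2}\le1$, so (14) still holds. By Cauchy's formula and $E\varrho=\pi/4$, the mean width of $K$ in $\mathbb R^3$ is $\operatorname{per}(K)/4$. Hence $\operatorname{per}(K)\le4(n-1)$. Adding the unit disc adds $2\pi$ to the perimeter.

A straight chain of consecutively tangent balls or discs attains each bound. ∎

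## 6. Proof of Theorem 5

The case $t=0$ is trivial. Realize $\Sigma$ as the Gram matrix of unit vectors $v_i\in\mathbb R^k$, $k\ge3$. By continuity, assume that they are pairwise non-parallel. We repeat Steps 1–3 of Section 3 with $Y$ and $Q$ independent standard Gaussian vectors.

Let $\phi$ be the standard normal density and let $W_i$ be standard Gaussian in $v_i^\perp$. Now put $h(a)=\sum_iP(av_i+W_i\in K_i)$. By (4),
$$\Omega(t):=E\,(N_t(Y)-1)_+=2\int_0^th(a)\phi(a)\,da.$$
Define $\mu(\tau)=n-E\,C_\tau$ as before, now for all $\tau>0$. By (6) and the Gaussian case of Lemma 6, $\mu(\tau)/\tau$ is nonincreasing.

The pair $(b,c)$ is now standard Gaussian in $\mathbb R^2$ and is independent of the components of $Y$ and $Q$ in $v_i^\perp$. In the coordinates (9),
$$(\sin\psi)X_i^+=(\sin\psi)Y-(\cos\psi)Q=(\tau\sin\psi)v_i+W_i,$$
with $W_i$ independent of $\psi$. The density of $\psi$ is
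$$\frac1{2\pi}\int_{\mathbb R}|r|\,e^{-(r^2+2r\tau\cos\psi+\tau^2)/2}\,dr=\phi(\tau\sin\psi)\,\kappa(\tau\cos\psi),$$
where $\kappa(u)=E|\zeta+u|$. Counting endpoints as in Step 3 gives
$$\mu(\tau)=2\int_0^\tau h(a)\phi(a)\,\frac{\kappa(\sqrt{\tau^2-a^2})}{\sqrt{\tau^2-a^2}}\,da.$$

Since $\kappa(0)=\sqrt{2/\pi}$, $\kappa'(0)=0$ and $\kappa''=2\phi$, we have
$$1\le\sqrt{\pi/2}\,\kappa(u)\le1+u^2/2.$$
Define
$$D(t)=\sqrt{\frac2\pi}\int_0^t\frac{\tau\,\mu(\tau)}{\sqrt{t^2-\tau^2}}\,d\tau=t^2\sqrt{\frac2\pi}\int_0^1\frac{\mu(tz)}{tz}\,\frac{z^2\,dz}{\sqrt{1-z^2}}.$$
The second expression shows that $D(t)/t^2$ is nonincreasing. In the first expression, use Tonelli's theorem and
$$\int_a^t\frac{\tau\,d\tau}{\sqrt{(t^2-\tau^2)(\tau^2-a^2)}}=\frac\pi2$$
to obtain
$$\Omega(t)\le D(t)\le(1+t^2/2)\,\Omega(t).$$

Let $s=\sqrt{2\pi}/n$. Then $\Omega(s)\ge nP(|\zeta|\le s)-1\ge1-s^2/3$. For $0<t\le s$ it follows that
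$$\Omega(t)\ge\frac{t^2}{s^2}\cdot\frac{1-s^2/3}{1+t^2/2}\ge\frac{t^2}{s^2}\Big(1-\frac{s^2}3-\frac{t^2}2\Big)\ge\frac{t^2}{s^2}-t^2.$$
Finally, $nP(|\zeta|\le t)\le2t/s$, so
$$P(M(\Sigma)>t)=1-nP(|\zeta|\le t)+\Omega(t)\ge(1-t/s)^2-t^2.\qquad∎$$
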